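\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Str}{Str}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[The bagpipe theorem beyond surfaces]{Long ends and long pipes:\\ the bagpipe theorem beyond surfaces}
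\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which Nyikos's bagpipe theorem, and its generalization by Fern\'andez-Bret\'on and Vlamis, are valid. A manifold of dimension two or three splits into a metrizable bag and countably many long pipes if and only if the ends that are not long form a closed $G_\delta$ subset of its Freudenthal compactification. In every dimension $n\geq4$ there is an $\omega$-bounded manifold that contains no long pipe at all.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{$n$-manifold} we mean a connected Hausdorff space locally modeled on $\br^n$, where $n\geq 2$. No countability axiom is imposed; such a space is metrizable exactly when it is Lindel\"of \cite{Gauld}. Among non-metrizable manifolds, the nearest relatives of the compact ones are the \emph{$\omega$-bounded} manifolds, in which countable sets have compact closure. Nyikos \cite{Nyikos} proved that in dimension two they consist of a compact ``bag'' and finitely many ``long pipes''. Fern\'andez-Bret\'on and Vlamis \cite{FV} used ends to characterize the surfaces made of a metrizable bag and countably many pipes. In this paper we find all the dimensions in which these two theorems hold, and we weaken the hypotheses of the second.

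\begin{Def}\label{def:pipe}
Let $\Sigma$ be a closed $(n-1)$-manifold. A \textbf{bordered long pipe} with cross-section $\Sigma$ is a Hausdorff space $P=\bigcup_{\alpha<\omega_1}A_\alpha$, where the $A_\alpha$ are open, $\cl(A_\alpha)\subseteq A_\beta$ for $\alpha<\beta$, and
\[(\cl(A_\alpha),A_\alpha)\cong(\Sigma\times[0,1],\Sigma\times[0,1)).\]
Deleting the boundary of $P$ gives a \textbf{long pipe}. An $n$-manifold is a \textbf{general bagpipe} if it contains countably many pairwise disjoint $n$-dimensional long pipes whose union has Lindel\"of complement.
\end{Def}

Here and below, ``countably many'' allows a finite number or none. For $n=2$ the Schoenflies theorem shows that these are the pipes of \cite[Definition 4.10]{FV}.

\begin{Thm}[Nyikos {\cite[Theorem 5.14]{Nyikos}}]\label{thm:nyikos}
Every $\omega$-bounded $2$-manifold has a compact subsurface whose complement is a disjoint union of finitely many long pipes.
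\end{Thm}

Write $\cf(M)$ for the Freudenthal compactification of $M$ and $\ce(M)=\cf(M)\ssm M$ for the space of ends. Following \cite{FV}, an end is \emph{short} if it is a $G_\delta$ point of $\cf(M)$, and \emph{long} if no countable subset of $\cf(M)$ accumulates at it. The \emph{end dichotomy property} (EDP) says that each end is short or long. A manifold is of \emph{type I} if it is the union of open Lindel\"of sets $M_\alpha$, $\alpha<\omega_1$, with $\cl(M_\alpha)\subseteq M_\beta$ for $\alpha<\beta$.

\begin{Thm}[Fern\'andez-Bret\'on and Vlamis {\cite[Theorem 1.4]{FV}}]\label{thm:FV}
A $2$-manifold of type I is a general bagpipe if and only if it has the EDP and a second countable end space.
\end{Thm}

In higher dimensions, \cite{Nyikos} and \cite{FV} give only ``bagpipe lemmas''. These cut the manifold into a metrizable part and pieces with one long end each, but they do not identify the pieces. Nyikos also showed that $\omega$-bounded $3$-manifolds have finite Betti numbers (\cite[Corollary 5.11]{Nyikos}; see \cite[Section 2]{Gabard}), and Gabard and Gauld \cite[Conjecture 4.15]{GG} conjectured the same in all dimensions. We know of no earlier theorem producing pipes above dimension two. Our main result is the following.

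\begin{Thm}[``The General Bagpipe Theorem in dimensions two and three'']\label{thm:main}
For a manifold $M$ of dimension $2$ or $3$, the following are equivalent.
\begin{enumerate}
\item $M$ is a general bagpipe.
\item The ends of $M$ that are not long form a closed $G_\delta$ subset of $\cf(M)$.
\item $M$ is of type I, has the EDP, and has a separable end space.
\end{enumerate}
In this case $\ce(M)$ is second countable, and $M$ is obtained from a connected metrizable bordered manifold with compact boundary components by attaching a bordered long pipe to each boundary component.
\end{Thm}

The chief advance is the three-dimensional case, where neither orientability nor irreducibility is assumed. The theorem also sharpens Theorem~\ref{thm:FV} for surfaces. Condition (3) replaces second countability by separability, and condition (2) recognizes general bagpipes among all manifolds, with no type I assumption. As a special case we obtain Nyikos's theorem one dimension up.

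\begin{Cor}\label{cor:bounded}
Every $\omega$-bounded $3$-manifold $M$ is a compact bordered manifold $B$ with a bordered long pipe attached to each boundary component. The inclusion $B\to M$ is a weak homotopy equivalence, so $\pi_1(M)$ is finitely presented. If $M$ is weakly contractible, it is an increasing union of closed $3$-balls, each in the interior of the later ones.
\end{Cor}

Thus there is no $\omega$-bounded analogue of the Whitehead manifold. Dimension three is the last in which any of the bagpipe theorems survives.

\begin{Thm}\label{thm:failure}
For each $n\geq4$ there is a one-ended $\omega$-bounded $n$-manifold that contains no $n$-dimensional long pipe.
\end{Thm}

Such a manifold is of type I and its only end is long. It therefore satisfies (2) and (3) of Theorem~\ref{thm:main}, but not (1). In high dimensions the failure is caused by the fundamental group at infinity.

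\begin{Thm}\label{thm:high}
The conclusions of Theorem~\ref{thm:main} hold for manifolds of dimension at least $6$ whose isolated long ends are simply connected (Definition~\ref{def:sc}).
\end{Thm}

Several ideas are borrowed. The principle that countably many compact witnesses fit into one compact submanifold, where a finiteness theorem applies, is Nyikos's. Cutting an end along incompressible surfaces is a familiar method for metrizable $3$-manifolds; see for instance \cite{BT}. The examples for Theorem~\ref{thm:failure} are built from metrizable manifolds with non-collarable ends, which are due to Siebenmann \cite{Siebenmann} for $n\geq5$ and to Kwasik and Schultz \cite{KwS} for $n=4$. The new step there is to make such an end long.

Section~\ref{sec:ends} collects facts about ends and their neighborhoods. Section~\ref{sec:criterion} proves a strengthened bagpipe lemma, valid in every dimension. Section~\ref{sec:bagpipe} promotes its pieces to pipes and proves Theorems~\ref{thm:main} and~\ref{thm:high} and Corollary~\ref{cor:bounded}. The examples for Theorem~\ref{thm:failure} occupy two appendices. All arguments are in ZFC.

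\section{Ends and trunks}\label{sec:ends}

We write $\cl$, $\Int$ and $\fr$ for closure, interior and frontier in $M$. A bar denotes closure in $\cf(M)$, and $\partial$ denotes the boundary of a bordered manifold (a manifold with possibly empty boundary, not necessarily connected). A set is \emph{bounded} if its closure in $M$ is compact. A \emph{submanifold} of $M$ is a closed subset that is a bordered manifold of the same dimension with bi-collared boundary.

A Lindel\"of subset of $M$ is covered by countably many charts. Hence it is second countable and lies in a connected open Lindel\"of set; if it is open or closed, it is $\sigma$-compact.

A manifold is of type I exactly when its Lindel\"of subsets have Lindel\"of closures. Indeed, in a type I manifold every Lindel\"of set lies in some $M_\alpha$. Conversely, choose nonempty open Lindel\"of sets $M_\alpha$, each containing the closure of the union of its predecessors. Their union is open, and it is closed by first countability, so it is $M$.

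\subsection{The Freudenthal compactification}
We use the following facts from \cite[Section 2 and Proposition 4.8]{FV}; see also \cite{HR} for a recent treatment of ends of manifolds.

\begin{enumerate}[(E1)]
\item $\cf(M)$ is compact Hausdorff and contains $M$ as a dense open set. If $U\subseteq M$ is open with compact frontier and $\hat U=\overline U\cap\ce(M)$, then $U\cup\hat U$ is open in $\cf(M)$.
\item If $K\subseteq M$ is compact, then $M\ssm K$ has finitely many unbounded components. An end $e$ lies in the closure of exactly one of them, denoted $U(e,K)$. The sets $U(e,K)\cup\hat U(e,K)$ form a neighborhood basis at $e$.
\item Every compact subset of $M$ lies in the interior of a compact submanifold.
\end{enumerate}

Since $\cf(M)$ is compact Hausdorff, an end is short if and only if it has a countable neighborhood basis. An end is \emph{isolated} if it is isolated in $\ce(M)$. Let $\cL$ be the set of long ends, and let $\cS=\ce(M)\ssm\cL$.

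\subsection{Trunks}
The following is a bordered version of the long trunks of \cite{FV}.

\begin{Def}
A \textbf{trunk at} a long end $e$ is a connected submanifold $Q$ with nonempty compact boundary such that $\overline Q=Q\cup\{e\}$. If $Q'\subseteq\Int Q$ are trunks at $e$, we put $[Q,Q']=Q\ssm\Int Q'$.
\end{Def}

By (E1), $\overline Q$ is a neighborhood of $e$, so $e$ is isolated. Since $e$ is long, $Q$ is $\omega$-bounded.

\begin{Lem}\label{lem:trunk}
Let $e$ be an isolated long end of an $n$-manifold $M$.
\begin{enumerate}
\item Every neighborhood of $e$ contains a trunk at $e$. If $n\geq3$, it contains one with connected boundary.
\item Every Lindel\"of subset of $M$ is disjoint from some trunk at $e$. Given countably many trunks at $e$, there is another in the interior of all of them.
\item Each $[Q,Q']$ is a compact submanifold, and it is connected if $\partial Q'$ is. Every Lindel\"of subset of a trunk $Q$ lies in some $[Q,Q']$.
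\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose a compact $K\neq\varnothing$ such that $U(e,K)$ lies in the given neighborhood and $\hat U(e,K)=\{e\}$. If $N$ is a compact submanifold with $K\subseteq\Int N$, then $\cl U(e,N)$ is a trunk at $e$. When $n\geq3$, drill out tubes along arcs joining distinct boundary components. This leaves the trunk connected and makes its boundary connected.

(2) A Lindel\"of set $A$ is separable, so $e\notin\overline A$ and (1) applies. Now let $A$ be the union of the boundaries of countably many trunks at $e$. A trunk at $e$ that misses $A$ is connected and meets each of them, so it lies in the interior of each.

(3) The closed set $[Q,Q']$ has no end in its closure, so it is compact. If $\partial Q'$ is connected, a separation of $[Q,Q']$ would extend to a separation of $Q$. The last assertion follows from (2).
\end{proof}

\section{A bagpipe lemma in terms of the Freudenthal compactification}\label{sec:criterion}

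The equivalence of (a) and (c) below is essentially the General Bagpipe Lemma of \cite{FV}. We prove it again while adding conditions (b) and (d).

\begin{Thm}\label{thm:lemma}
For a manifold $M$ of any dimension, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is the union of a Lindel\"of set and countably many trunks.
\item $\cS$ is a closed $G_\delta$ subset of $\cf(M)$.
\item $M$ is of type I, has the EDP, and $\ce(M)$ is second countable.
\item $M$ is of type I, has the EDP, and $\ce(M)$ is separable.
\end{enumerate}
If they hold, then $\cL$ is a countable set of isolated ends, and these have neighborhoods $G_\ell$ with the following property. For any choice of trunks $Q_\ell\subseteq G_\ell$ at the ends $\ell\in\cL$, the family $\{Q_\ell\}$ is discrete in $M$ and $B=M\ssm\bigcup_\ell\Int Q_\ell$ is Lindel\"of.
\end{Thm}

\begin{proof}
\emph{(b) implies the last assertion, and hence (a).} The set $Z=M\cup\cL$ is open in $\cf(M)$ and $\sigma$-compact. A compact set of long ends is finite, since otherwise a countable subset of it would accumulate at a long end. So $\cL$ is a countable closed discrete subset of $Z$, and its points are isolated ends. Because $Z$ is paracompact, they have neighborhoods $G_\ell$ forming a discrete family in $Z$. The set $B$ is closed in $Z$, hence Lindel\"of.

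\emph{(b)$\Rightarrow$(c).} Fix $Q_\ell$ and $B$ as above. If $A$ is Lindel\"of, then $\cl(A)$ lies in the $\sigma$-compact set $B\cup\bigcup_\ell\cl(A\cap Q_\ell)$. So $M$ is of type I.

Let $B_1\subseteq B_2\subseteq\cdots$ be cofinal among the compact subsets of $B$. Let $e\in\cS$ and let $K\subseteq M$ be compact. For large $k$, the set $B_k$ contains $K\cap B$ and the boundaries of the finitely many $Q_\ell$ that meet $K$. The connected set $U(e,B_k)$ is not contained in any $Q_\ell$, so it misses those finitely many trunks. Hence it misses $K$, and $U(e,B_k)\subseteq U(e,K)$. Thus $e$ is short. Moreover, the sets $\{\ell\}$ and the sets $\hat U$, for $U$ an unbounded component of some $M\ssm B_k$, form a countable basis of $\ce(M)$.

\emph{(a)$\Rightarrow$(b).} Let the trunks be $Q_i$, at the ends $e_i$. Let $W$ be an open Lindel\"of set containing the given Lindel\"of set and all the $\partial Q_i$. If $e$ is long, some $U(e,K)$ misses $W$. Being connected, it lies in a single $Q_i$, so $e=e_i$. Therefore $\cf(M)\ssm\cS=W\cup\bigcup_i\overline{Q_i}$, which is open and $\sigma$-compact.

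Clearly (c) implies (d). We prove \emph{(d)$\Rightarrow$(b)} in four steps. Let $D$ be a countable dense subset of $\ce(M)$.

\emph{Step 1: the long ends.} A long end is not an accumulation point of $D$, so it is isolated and belongs to $D$. Thus $\cL$ is countable and $\cS$ is closed. Choose pairwise disjoint trunks $Q'_\ell$ at the long ends. Since $M$ is of type I, the closure of $\bigcup_\ell\partial Q'_\ell$ lies in an open Lindel\"of set $W$. Choose trunks $Q_\ell\subseteq Q'_\ell\ssm W$. A point outside $W$ has a connected neighborhood missing every $\partial Q'_\ell$, and this neighborhood meets at most one $Q'_\ell$. So the family $\{Q_\ell\}$ is discrete.

\emph{Step 2: there is a closed connected Lindel\"of set $X\subseteq M$ with $\cS\subseteq\overline X$.} Let $A\subseteq M$ be a countable set containing a point of each $Q_\ell$ and a sequence converging to each short end in $D$. Let $e\in\cS$ and $U=U(e,K)$. If $\hat U$ contains a short end from $D$, then $U$ meets $A$. Otherwise $\hat U$ contains infinitely many long ends $\ell$. For one of them $Q_\ell$ misses $K$ and so lies in $U$, and again $U$ meets $A$. Hence $\cS\subseteq\overline A$. Take $X$ to be the closure of a nonempty connected open Lindel\"of set containing $A$.

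\emph{Step 3: there are only countably many sets $\hat U\cap\cS$ with $U$ open and $\fr U$ compact.} Fix countably many nonempty, bounded, relatively open sets $O\subseteq X$ such that each compact subset of $X$ lies in one of them. Given $U$, choose $O\supseteq X\cap\fr U$. Then $U\cap(X\ssm O)$ is clopen in $X\ssm O$, and its trace on the compact metrizable space $\fr_X O$ is one of countably many clopen sets.

Suppose $U$ and $U'$ give the same $O$ and the same trace. Then $(U\triangle U')\cap(X\ssm O)$ is a proper clopen subset of the connected space $X$, so it is empty. Thus $U\cap X$ and $U'\cap X$ differ by a bounded set. By (E1) and Step 2 we have $\hat U\cap\cS=\overline{U\cap X}\cap\cS$, and likewise for $U'$. Hence $\hat U\cap\cS=\hat U'\cap\cS$.

\emph{Step 4: conclusion.} By Step 3 there are open sets $U_k$ with compact frontiers such that, for distinct $e,e'\in\cS$, some $\hat U_k$ contains $e$ but not $e'$. Let $Y$ be a nonempty closed Lindel\"of set containing every $\fr U_k$. Each component $T$ of $M\ssm Y$ is open and meets a fixed open Lindel\"of neighborhood of $Y$, so there are countably many components. Each $T$ is connected and misses every $\fr U_k$, so $\overline T$ contains at most one point of $\cS$. That point is short, so $\overline T\ssm\cS$ is $\sigma$-compact. Hence
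\[\cf(M)\ssm\cS=\cL\cup Y\cup\bigcup_T(\overline T\ssm\cS)\]
is $\sigma$-compact.
\end{proof}

\begin{Rem}
Theorem 4.16 of \cite{FV} also treats manifolds with the EDP and countably many ends, without assuming type I. These satisfy (b). Indeed, $\cS$ is closed as in Step 1. It is then a countable compact set of points with countable neighborhood bases, and finite unions of these basic neighborhoods show that it is a $G_\delta$ set. The examples in the appendices of \cite{FV} show that neither type I nor separability can be deleted from (d).
\end{Rem}

\section{The bagpipe theorem}\label{sec:bagpipe}

In view of Theorem~\ref{thm:lemma}, it remains to decide when an isolated long end has a trunk that is a pipe.

\subsection{Recognizing long pipes}
Let $P=\bigcup A_\alpha$ be a bordered long pipe. A \emph{tail} of $P$ is a set $P\ssm(\Sigma\times[0,t))$, where $0<t<1$ and the product is taken in some $A_\alpha\cong\Sigma\times[0,1)$. Sliding along the collar shows that each tail is homeomorphic to $P$. Every compact subset of $P$ is disjoint from some tail.

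\begin{Lem}\label{lem:tails}
If $P\ssm\partial P$ is embedded in a manifold $M$ of the same dimension, then the tails of $P$ are trunks, all at the same end of $M$.
\end{Lem}

\begin{proof}
The embedding is open by invariance of domain. A tail $T$ is $\omega$-bounded, hence closed in the first countable space $M$. It is connected and non-compact, with compact bi-collared boundary. Any compact $K\subseteq M$ misses a smaller tail $T'$, which is connected, and $T\ssm T'$ is bounded. So $\overline T$ contains exactly one end, and this end does not depend on $T$. It is long because $\overline T$ is a neighborhood of it and $T$ is $\omega$-bounded.
\end{proof}

We call $[R,R']$ a \emph{product} if it is homeomorphic to $\partial R\times[0,1]$.

\begin{Lem}\label{lem:recognize}
Let $R$ be a trunk at $e$ with connected boundary. If every neighborhood of $e$ contains a trunk $R'\subseteq\Int R$ at $e$ for which $[R,R']$ is a product, then $R$ is a bordered long pipe.
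\end{Lem}

\begin{proof}
By Lemma~\ref{lem:trunk}(2) we may choose such trunks $R_\alpha$, $\alpha<\omega_1$, with $R_\beta\subseteq\Int R_\alpha$ for $\alpha<\beta$. The sets $A_\alpha=R\ssm R_\alpha$ are as in Definition~\ref{def:pipe}. Their union is open in $R$, and it is closed by first countability, so it equals $R$.
\end{proof}

\subsection{Dimension three}
In this subsection a \emph{surface} is closed, connected and bi-collared, and in particular two-sided. Compact $3$-manifolds have essentially unique PL structures, and finitely many disjoint surfaces may be assumed to be PL \cite{Moise}. All our cutting and pasting takes place inside compact submanifolds, so no triangulation of $M$ is needed.

We use the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), and the following classical theorem.

\begin{Thm}[Kneser--Haken finiteness; \cite{Haken}, {\cite[Lemma 13.2]{Hempel}}, see also \cite{Bachman}]\label{thm:KH}
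Let $X$ be a compact irreducible $3$-manifold, orientable or not. There is an integer $k$ such that among any $k$ disjoint two-sided closed incompressible surfaces in the interior of $X$, none a sphere, some two cobound a product region.
\end{Thm}

\begin{Thm}\label{thm:three}
Every neighborhood of an isolated long end $e$ of a $3$-manifold contains a trunk at $e$ that is a bordered long pipe.
\end{Thm}

\begin{proof}
All trunks in this proof are at $e$ and lie in a fixed trunk $Q_0$. We first find three properties that hold for all sufficiently small trunks $Q$. Each of them passes from a trunk to every smaller trunk.

\emph{Step 1: every surface in $\Int Q$ separates $Q$.} Suppose this fails for every trunk. A non-separating surface is crossed exactly once by some loop. Using Lemma~\ref{lem:trunk}(2), choose surfaces $F_k$ and loops $\gamma_k$ such that $\gamma_k$ crosses $F_k$ once and the sets $F_k\cup\gamma_k$ are pairwise disjoint. By Lemma~\ref{lem:trunk}(3) they all lie in one compact submanifold $X$. Intersection numbers with the $F_k$ show that the $\gamma_k$ are linearly independent in $H_1(X;\bz/2)$. This is impossible.

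\emph{Step 2: every compact submanifold of $\Int Q$ bounded by a sphere is a ball.} Otherwise we find, in the same way, infinitely many disjoint non-balls $D_k$ bounded by spheres, all inside one compact connected submanifold $X$. Each $\pi_1(D_k)$ is nontrivial by the Poincar\'e conjecture. By van Kampen's theorem, $\pi_1(D_1)*\cdots*\pi_1(D_m)$ is a free factor of $\pi_1(X)$ for every $m$. This contradicts Grushko's theorem, since $\pi_1(X)$ is finitely generated.

\emph{Step 3: the complexity is constant.} Define
\[c(Q)=\min\{2-\chi(\partial Q')\mid Q'\subseteq Q\text{ is a trunk with connected boundary}\}.\]
This non-negative integer can only increase when $Q$ shrinks. It is bounded, because any countably many trunks contain a common one. So it takes its maximum value $c$ on some trunk and on all smaller trunks.

Fix a trunk $Q$ with all three properties. Call a trunk $R\subseteq\Int Q$ \emph{tight} if $\partial R$ is connected and $2-\chi(\partial R)=c$. Every neighborhood of $e$ contains a tight trunk. It suffices to find a tight trunk satisfying the hypothesis of Lemma~\ref{lem:recognize}, for then its tails finish the proof.

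\emph{Step 4: the case $c=0$.} Let $R$ and $R'\subseteq\Int R$ be tight. Then $[R,R']$ is bounded by two spheres. Drilling out a tube from one to the other leaves a compact submanifold bounded by one sphere, which is a ball by Step 2. So $[R,R']$ is a ball with one $2$-handle attached, that is, $S^2\times[0,1]$.

\emph{Step 5: the case $c>0$.} Suppose that no tight trunk satisfies the hypothesis of Lemma~\ref{lem:recognize}. Then each tight $R$ has a trunk $T(R)\subseteq\Int R$ such that $[R,R']$ is not a product for any tight $R'\subseteq T(R)$. Choose tight trunks $R_0,R_1,\ldots$ with $R_j\subseteq T(R_i)$ whenever $i<j$. Since $e$ is long, there is a tight trunk $R_\infty$ in the interior of all of them. The manifold $X=[R_0,R_\infty]$ is compact and connected, with two boundary components.

By Step 1, a surface $F\subseteq\Int X$ cuts $R_0$ into two pieces, exactly one of which is unbounded. The unbounded piece contains $R_\infty$. According to which piece contains $\partial R_0$, one of the following holds:
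\begin{enumerate}[(i)]
\item $F$ is the boundary of a trunk in $R_0$, and so $2-\chi(F)\geq c$;
\item $F$ is the boundary of a compact submanifold of $\Int X$.
\end{enumerate}
Since $c>0$, a sphere falls under (ii) and bounds a ball by Step 2. So $X$ is irreducible.

We claim that $\partial R_j$ is incompressible in $X$ for $j\geq1$. Otherwise compress it along a disk with essential boundary. The result is either one surface, or two surfaces neither of which is a sphere. The total Euler characteristic rises by $2$, so in both cases every resulting surface $F$ has $\chi(F)>\chi(\partial R_j)$. Hence each falls under (ii) and is null-homologous mod $2$ in $X$. But their sum is homologous to $\partial R_j$, and $[\partial R_j]=[\partial R_0]\neq0$ in $H_2(X;\bz/2)$. This proves the claim.

By Theorem~\ref{thm:KH}, some $\partial R_i$ and $\partial R_j$ with $1\leq i<j$ cobound a product region in $X$. The only region they cobound is $[R_i,R_j]$. This contradicts $R_j\subseteq T(R_i)$.
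\end{proof}

\subsection{Simply connected ends}

\begin{Def}\label{def:sc}
An isolated long end $e$ is \textbf{simply connected} if every trunk $Q$ at $e$ contains a trunk $Q'$ at $e$ for which $\pi_1(Q')\to\pi_1(Q)$ is trivial.
\end{Def}

We use the $h$-cobordism theorem and the following theorem of Browder, Levine and Livesay \cite{BLL} (see also \cite{Siebenmann}). Both hold for topological manifolds by \cite{KS}. \emph{Let $U$ be a connected metrizable one-ended bordered manifold of dimension at least $6$, with compact boundary and finitely generated integral homology. If $U$ is simply connected at infinity, then its end has a closed neighborhood $\Sigma\times[0,\infty)$ with $\Sigma$ closed and simply connected.}

\begin{Prop}\label{prop:sc}
In dimensions at least $6$, every neighborhood of a simply connected isolated long end $e$ contains a trunk at $e$ that is a bordered long pipe.
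\end{Prop}

\begin{proof}
Call a trunk $R$ at $e$ \emph{good} if $R$ and $\partial R$ are simply connected and $H_*(R,\partial R)=0$. We show that every trunk $Q_0$ at $e$ with connected boundary contains a good trunk.

Every countable subgroup of $H_*(Q_0)$ lies in the image of some finitely generated group $H_*([Q_0,Q'])$. Hence $H_*(Q_0)$ is finitely generated. Using Lemma~\ref{lem:trunk}, choose trunks $Q_{k+1}\subseteq\Int Q_k$ at $e$ with connected boundaries such that:
\begin{itemize}
\item $H_*([Q_0,Q_1])\to H_*(Q_0)$ is onto;
\item a class in $H_*([Q_0,Q_k])$ that dies in $Q_0$ already dies in $[Q_0,Q_{k+1}]$;
\item $\pi_1(Q_{k+1})\to\pi_1(Q_k)$ is trivial;
\item $\pi_1([Q_{j+1},Q_k])\to\pi_1([Q_j,Q_{k+1}])$ is trivial for $j+1<k$.
\end{itemize}
The manifold $U=\bigcup_k[Q_0,Q_k]$ is metrizable, one-ended and simply connected at infinity, and $H_*(Q_0,U)=0$. So its end has a closed neighborhood $\Sigma\times[0,\infty)\subseteq Q_1$. Put
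\[R=(\Sigma\times[1,\infty))\cup(Q_0\ssm U).\]
This is a trunk at $e$ with boundary $\Sigma\times\{1\}$. By excision, $H_*(R,\partial R)\cong H_*(Q_0,U)=0$. By van Kampen's theorem $\pi_1(R)$ is a free factor of $\pi_1(Q_0)$. It also maps trivially to $\pi_1(Q_0)$, because $R\subseteq Q_1$. So $R$ is good.

If $R$ and $R'\subseteq\Int R$ are good, then $[R,R']$ is simply connected by van Kampen's theorem. Also $H_*([R,R'],\partial R)=0$, by excision and the exact sequence of the triple $(R,[R,R'],\partial R)$. So $[R,R']$ is a simply connected $h$-cobordism, hence a product. Lemma~\ref{lem:recognize} applies.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:high}]
A long pipe is the union of a Lindel\"of set and a tail. So by Lemma~\ref{lem:tails}, a general bagpipe satisfies (a) of Theorem~\ref{thm:lemma}. That theorem shows that (1) implies (2), that (2) and (3) are equivalent, and that they make $\ce(M)$ second countable.

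Assume (2), and take the neighborhoods $G_\ell$ of Theorem~\ref{thm:lemma}. Each contains a trunk $Q_\ell$ at $\ell$ that is a bordered long pipe. In dimension three this is Theorem~\ref{thm:three}, and in the setting of Theorem~\ref{thm:high} it is Proposition~\ref{prop:sc}. In dimension two, cap off the boundary circles of a trunk in $G_\ell$ with disks. The result is a non-compact $\omega$-bounded $2$-manifold, so it contains a long pipe by Theorem~\ref{thm:nyikos}. A tail that misses the disks will serve as $Q_\ell$.

The family $\{Q_\ell\}$ is countable and discrete, so $B=M\ssm\bigcup_\ell\Int Q_\ell$ is a submanifold with boundary $\bigcup_\ell\partial Q_\ell$. It is Lindel\"of by Theorem~\ref{thm:lemma}, hence metrizable. It is connected because $M$ and the $\partial Q_\ell$ are. This gives (1) and the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
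Every end of an $\omega$-bounded manifold is long \cite[Theorem 4.2]{FV}, so (2) holds. The bag $B$ is closed and separable, hence compact. Every compact subset of $M$ lies in a set obtained from $B$ by attaching collars, so $B\to M$ is a weak homotopy equivalence. If $M$ is weakly contractible, then $B$ is a ball by the Poincar\'e conjecture, and there is a single pipe $\bigcup A_\alpha$. The sets $B\cup\cl(A_\alpha)$ are the required balls.
\end{proof}

\appendix

\section{$\omega$-bounded manifolds without pipes in dimensions at least five}\label{app:high}

We first show how to make certain metrizable ends long, in any dimension. We then apply this to ends with nonzero Wall obstruction \cite{Wall}. Call a metrizable manifold \emph{completable} if it is homeomorphic to the interior of a compact bordered manifold.

\subsection{Making an end long}
For an open subset $U$ of a manifold $V$, write $U\prec V$ if for each compact $K\subseteq U$ some homeomorphism $V\to U$ fixes $K$ pointwise. This relation is transitive. It is close to the compression axiom for open regular neighborhoods \cite{SGH}, and the limit step below is in the spirit of Brown's monotone union theorem \cite{Brown}.

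\begin{Prop}\label{prop:long}
Let $V$ be a one-ended metrizable $n$-manifold that is not completable and has a bounded open subset $U\prec V$. Then there is a one-ended $\omega$-bounded $n$-manifold containing no $n$-dimensional long pipe.
\end{Prop}

\begin{proof}
Since $U\cong V$, we can enlarge $V$ to a manifold $V^+\cong V$ in which $V$ is bounded and $V\prec V^+$. We construct manifolds $V_\alpha\cong V$, $\alpha<\omega_1$, such that for $\alpha<\beta$ the set $V_\alpha$ is bounded in $V_\beta$ and $V_\alpha\prec V_\beta$. Put $V_0=V$ and $V_{\alpha+1}=V_\alpha^+$.

At a limit $\lambda$, choose $\alpha_1<\alpha_2<\cdots$ cofinal in $\lambda$, and let $U_k=V_{\alpha_k}$. For $k\geq2$, take a homeomorphism $r_k\colon U_{k+1}\to U_k$ fixing the compact set $\cl(U_{k-1})$. Start with any homeomorphism $\psi_2\colon U_2\to V$ and put $\psi_{k+1}=\psi_kr_k$. Then $\psi_{k+1}=\psi_k$ on $U_{k-1}$. So the maps $\psi_k|U_{k-1}$ combine to an open embedding $\psi\colon\bigcup_kU_k\to V$. Moreover $\psi(U_{k-1})\prec V$, because $U_{k-1}\prec U_k$ and $\psi_k$ is a homeomorphism. Identify $\bigcup_kU_k$ with its image and let $V_\lambda=V^+$. The required properties follow by transitivity.

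Give $M=\bigcup_\alpha V_\alpha$ the direct limit topology. It is a non-compact $\omega$-bounded $n$-manifold. Each compact subset of $M$ lies in a compact $K\subseteq V_\alpha$ with $V_\alpha\ssm K$ connected. Then $V_\beta\ssm K\cong V_\alpha\ssm K$ is connected for every $\beta>\alpha$. Hence $M$ has one end.

Suppose $M$ contains a long pipe with cross-section $\Sigma$, and let $T$ be a tail. By Lemma~\ref{lem:tails}, $B=M\ssm\Int T$ is compact, so it lies in some $V_\alpha$. Let $K\subseteq V_\alpha$ be a compact set containing $B$. Choose a tail $T'$ of $T$ that misses $K$. The compact submanifold $B'=M\ssm\Int T'$ lies in some $V_\beta$ with $\beta>\alpha$. It contains $K$ in its interior, and $B'\ssm\Int B\cong\Sigma\times[0,1]$. A homeomorphism $V_\beta\to V_\alpha$ fixing $K$ carries $B'$ to a submanifold of $V_\alpha$ with the same two properties.

Thus $V_\alpha$ is exhausted by compact submanifolds $B_k\subseteq\Int B_{k+1}$ with $B_k\ssm\Int B\cong\Sigma\times[0,1]$. Now $B_{k+1}\ssm\Int B$ is obtained from $B_{k+1}\ssm\Int B_k$ by attaching a collar, so the latter is also a product. Hence $V\cong V_\alpha\cong B\cup(\Sigma\times[0,\infty))$ is completable, a contradiction.
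\end{proof}

We apply this to periodic ends. Let $C$ be a compact connected cobordism from a closed manifold $\Sigma$ to itself. Let $N$ be a compact connected bordered manifold with $\partial N=\Sigma$. Stack copies of $C$ to form a two-ended manifold $Y$, with shift $t$ and consecutive cross-sections $\Sigma_k$, $k\in\bz$. Write $Y[a,b]$ for the part between $\Sigma_a$ and $\Sigma_b$, and use the corresponding notation for open and infinite intervals. Put
\[V=N\cup Y[0,\infty),\qquad N_k=N\cup Y[0,k].\]
A \emph{squeeze} is a compactly supported homeomorphism $h$ of $Y$ with $h(Y(-\infty,1])\subseteq Y(-\infty,0]$.

\begin{Lem}\label{lem:squeeze}
If $Y$ has a squeeze, then $V$ has a bounded open subset $U\prec V$.
\end{Lem}

\begin{proof}
Let $h$ be supported in $Y(-a,a)$. For $k\geq a$, regard $h_k=t^kht^{-k}$ as a homeomorphism of $V$. It fixes $N_{k-a}$ pointwise and sends $N_{k+1}$ into $N_k$. So $g_m=h_ah_{a+1}\cdots h_m$ sends $N_{m+1}$ into $N_a$, and $g_{m+1}=g_m$ on $N_{m+1-a}$. The $g_m$ are therefore eventually constant on each compact set. Their limit is an open embedding $j$, with image $U\subseteq N_a$. For compact $K\subseteq U$ and large $m$, the homeomorphism $jg_m^{-1}\colon V\to U$ fixes $K$.
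\end{proof}

\subsection{A periodic end with nonzero Wall obstruction}
Examples of this kind go back to \cite{Siebenmann}; we need the periodic form and a squeeze. We use Stallings's engulfing theorem \cite{Stallings}. \emph{Let $W$ be a PL $n$-manifold, $O\subseteq W$ open, and $A$ a closed subpolyhedron of dimension at most $p\leq n-3$. If $(W,O)$ is $p$-connected and $A\ssm O$ is compact, then $A\subseteq g(O)$ for some compactly supported homeomorphism $g$ of $W$.}

\begin{Prop}\label{prop:five}
For each $n\geq5$ there are $N$ and $C$ of dimension $n$ such that $Y$ has a squeeze and $V$ is not completable.
\end{Prop}

\begin{proof}
Let $\pi=\bz/23$ and $\Lambda=\bz\pi$. There is a finitely generated projective $\Lambda$-module $\Pi$ that is not stably free \cite[\S3]{Milnor}. Let $\epsilon$ be an idempotent endomorphism of $\Lambda^r$ with image $\Pi$. All homology and cohomology in this proof has coefficients in $\Lambda$.

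\emph{Construction.} Let $N_*$ be a compact orientable smooth $n$-manifold with fundamental group $\pi$, made of handles of index at most $2$. Let $N$ be its boundary connected sum with $r$ copies of $S^2\times D^{n-2}$. The core spheres $b_1,\ldots,b_r$ generate a free summand $\Lambda^r$ of $\pi_2(N)$.

Isotope $N_*$ onto a thin neighborhood of its spine. Since $n\geq5$, the classes $\epsilon(b_i)$ are represented by disjoint embedded spheres missing this neighborhood. Their normal bundles have rank at least $3$ and $w_2=0$, so they are trivial. Thicken the spheres and join them to the copy of $N_*$ by tubes along their base paths. This gives a smooth embedding $f\colon N\to\Int N$ that is isotopic to the inclusion on $N_*$ and induces $\epsilon$ on $\Lambda^r$. In particular $f^2\simeq f$.

Let $C=N\ssm\Int f(N)$, and identify its two boundary components with $\Sigma=\partial N$ by means of $f$ and the identity. For $0\leq a<b$ the inclusion $N_a\subseteq N_b$ is a copy of $f^{b-a}\simeq f$. The spine of $N$ has codimension at least $3$. So by general position, all inclusions among the spaces $\Sigma_a$, $Y[a,b]$ and $N_b$ induce isomorphisms on $\pi_1$.

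\emph{$V$ is not completable.} The group $H_j(V,N_*)$ vanishes for $j\neq2$. For $j=2$ it is the direct limit of $\Lambda^r\xrightarrow{\epsilon}\Lambda^r\xrightarrow{\epsilon}\cdots$, which is $\Pi$. A completable manifold has the homotopy type of a finite complex \cite[Essay III]{KS}. If $V$ did, then $H_*(V,N_*)$ would be the homology of a bounded complex of finitely generated free $\Lambda$-modules. That complex would split because $\Pi$ is projective, and $\Pi$ would be stably free.

\emph{Two connectivity estimates.} We have $H_2(N_b,N_a)=\coker f_*$. The map to $H_2(N_{b+1},N_a)$ is induced by $f_*$, so it is zero. Thus $H_2(V,N_a)=0$. Translation, excision and the Hurewicz theorem give
\begin{equation}\label{eq:left}
(Y(-2,\infty),Y(-2,0))\text{ is $2$-connected.}
\end{equation}
Next, $H_j(Y,Y[1,\infty))$ is the direct limit of the groups $H_j(Y[-m,1],\Sigma_1)$. By duality, excision and translation, each map in this system is a restriction
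\[H^{n-j}(N_b,N_1)\longrightarrow H^{n-j}(N_b,N_0),\qquad b\geq2.\]
These groups vanish for $n-j\geq4$. For $n-j=3$ both equal the cokernel of $f^*$ on $H^2(N)$, and the map is induced by $f^*$, so it is zero. Hence
\begin{equation}\label{eq:right}
(Y,Y(1,\infty))\text{ is $(n-3)$-connected.}
\end{equation}

\emph{The squeeze.} Triangulate $Y$ so that each $Y[k,k+1]$ is a subcomplex. Put $O_+=Y(1,\infty)$ and $O_-=Y(-\infty,0)$. By \eqref{eq:right}, there is a compactly supported homeomorphism $g_+$ such that $g_+(O_+)$ contains the $(n-3)$-skeleton of $Y[-3,\infty)$. It also contains $Y[b,\infty)$ for some large $b$. Let $A$ be the union of these two subcomplexes.

Let $A^*$ be the union of the simplices of the barycentric subdivision that miss $A$. Then $Y(-\infty,-4]\subseteq A^*\subseteq Y(-\infty,b)$, and $A^*\cap Y(-2,\infty)$ has dimension at most $2$. Apply engulfing in $Y(-2,\infty)$, using \eqref{eq:left}, and extend by the identity. This gives a compactly supported $g_-$ with $A^*\subseteq g_-(O_-)$.

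Each simplex of the subdivision is the join of its faces in $A$ and in $A^*$, and all but finitely many simplices lie in $A\cup A^*$. Stretching along the join lines therefore gives a compactly supported homeomorphism $s$ with $sg_-(O_-)\cup g_+(O_+)=Y$. So $g=g_+^{-1}sg_-$ satisfies $g(O_-)\supseteq Y(-\infty,1]$, and $g^{-1}$ is a squeeze.
\end{proof}

\section{An $\omega$-bounded $4$-manifold without pipes}\label{app:four}

In dimension four we use a signature obstruction in place of Wall's. The end constructed below is of the kind studied in \cite{KwS}, \cite[\S11.9]{FQ} and \cite{Guilbault}.

Let $\pi=\bz/3$ and $\Lambda=\bz\pi$. Let $\Sigma$ and $Z$ be the results of $+3$ surgery on the $(2,5)$ torus knot and on the unknot, respectively, so that $Z$ is a lens space. Pinching the knot exterior onto a solid torus gives a degree one map $\phi\colon\Sigma\to Z$, which is onto on $\pi_1$. The threefold cyclic cover of $\Sigma$ is obtained by $+1$ surgery on a knot in the threefold branched cover of the torus knot. That branched cover is the Poincar\'e homology sphere. So the cover of $\Sigma$ is a homology sphere, and $\phi$ is a $\Lambda$-homology equivalence.

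We need topological surgery for finite fundamental groups \cite[Theorems 7.1A and 11.3A]{FQ}; see also \cite{KT}. Let $(X,\partial X)$ be a finite oriented $4$-dimensional Poincar\'e pair with $\pi_1(X)=\pi$ and with $\partial X$ a $3$-manifold. Recall that $\mathrm{Wh}(\pi)=0$. Then there is an exact sequence
\[L_5(\Lambda)\to\Str(X)\to\mathcal N(X)\to L_4(\Lambda).\]
Here $\Str(X)$ consists of the homotopy equivalences from compact topological $4$-manifolds that are homeomorphisms on the boundary, up to homeomorphism and homotopy relative to the boundary. When the set $\mathcal N(X)$ of normal invariants is nonempty, it is identified with $H^2(X,\partial X;\bz/2)\oplus\bz$, and the summand $\bz$ is detected by the signature.

\begin{Lem}\label{lem:idempotent}
There is a compact cobordism $C$ from $\Sigma$ to itself with a homotopy equivalence $C\to Z$ that restricts to $\phi$ on both boundary components. Moreover, $C\cup_\Sigma C$ is homeomorphic to $C$ relative to the boundary.
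\end{Lem}

\begin{proof}
Let $X$ be the union of two mapping cylinders of $\phi$ along $Z$, with $\partial X=\Sigma\sqcup\Sigma$. The quotient map $\Sigma\times[0,1]\to X$ is the identity on the boundary and is a $\Lambda$-homology equivalence. So $(X,\partial X)$ is a Poincar\'e pair. Since $\Sigma$ is parallelizable, the quotient map is a degree one normal map. Its surgery obstruction is zero because it is a $\Lambda$-homology equivalence. Exactness gives an element $C\to X$ of $\Str(X)$.

Now $L_5(\Lambda)=0$ by \cite{Bak}, and $H^2(X,\partial X;\bz/2)\cong H_2(Z;\bz/2)=0$. So $\Str(X)$ has exactly one element. Collapsing the two middle cylinders onto $Z$ gives a map $X\cup_\Sigma X\to X$. It is an isomorphism on $\pi_1$ by van Kampen's theorem and on $\Lambda$-homology by Mayer--Vietoris, so it is a homotopy equivalence. Thus $C\cup_\Sigma C$ also represents the single element of $\Str(X)$.
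\end{proof}

Form $Y$ and $V$ as in Appendix~\ref{app:high}, using this $C$ and taking for $N$ the trace of the surgery that defines $\Sigma$.

\begin{Prop}\label{prop:four}
The manifold $Y$ has a squeeze, and $V$ is not completable.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:idempotent} there are homeomorphisms $Y[-1,1]\to Y[-1,0]$ and $Y[1,2]\to Y[0,2]$ respecting the identifications of their boundary components with $\Sigma$. Together with the identity elsewhere, they form a squeeze.

Let $F$ be a closed oriented $3$-manifold with a surjection $\pi_1(F)\to\pi$. Some number $m>0$ of copies of $F$ bound a compact oriented topological $4$-manifold $W$ over $\pi$. Let $\widetilde W$ be the associated threefold cover, and put
\[\rho(F)=\tfrac1m\bigl(\sign\widetilde W-3\sign W\bigr).\]
This is independent of $W$, because the signature of closed topological manifolds is multiplicative under finite covers \cite{Schafer}. If $F$ is $+3$ surgery on a knot $J$, the formula of Casson and Gordon \cite[Lemma 3.1]{CG} gives, up to sign conventions,
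\[\rho(F)=2\sigma_J(e^{2\pi i/3})+\tfrac23,\]
where $\sigma_J$ is the Levine--Tristram signature. This signature is $0$ for the unknot and $\pm4$ for the $(2,5)$ torus knot. So $|\rho(Z)|=\frac23<|\rho(\Sigma)|$.

Suppose $V$ is completable. Then its end has a closed neighborhood $F\times[0,\infty)\subseteq Y(0,\infty)$, where $F$ is a closed $3$-manifold. Each $Y[k,\infty)$ has fundamental group $\pi$, and the inclusions among these sets induce isomorphisms. Interleaving them with the sets $F\times[s,\infty)$ shows that $\pi_1(F)\to\pi_1(Y[0,\infty))$ is an isomorphism. By Perelman's theorem on finite fundamental groups \cite{MT}, $F$ is homeomorphic to $Z$.

The region $W$ between $\Sigma_0$ and $F\times\{1\}$ is a cobordism over $\pi$ contained in some $Y[0,k]\cong C\simeq Z$. Both $C$ and its threefold cover have $H_2(\,\cdot\,;\bq)=0$. So the intersection forms of $W$ and $\widetilde W$ vanish. Hence $|\rho(\Sigma)|=|\rho(Z)|$, a contradiction.
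\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Take $V$ from Proposition~\ref{prop:five} if $n\geq5$, and from Proposition~\ref{prop:four} if $n=4$. It is one-ended, metrizable and not completable. By Lemma~\ref{lem:squeeze} it has a bounded open subset $U\prec V$. Proposition~\ref{prop:long} now gives the required manifold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachman} D. Bachman, \emph{A note on Kneser--Haken finiteness}, Proc. Amer. Math. Soc. \textbf{132} (2004), 899--902.

\bibitem{Bak} A. Bak, \emph{Odd dimension surgery groups of odd torsion groups vanish}, Topology \textbf{14} (1975), 367--374.

\bibitem{BT} M. G. Brin and T. L. Thickstun, \emph{3-manifolds which are end 1-movable}, Mem. Amer. Math. Soc. \textbf{81} (1989), no. 411.

\bibitem{BLL} W. Browder, J. Levine and G. R. Livesay, \emph{Finding a boundary for an open manifold}, Amer. J. Math. \textbf{87} (1965), 1017--1028.

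\bibitem{Brown} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem{FV} D. Fern\'andez-Bret\'on and N. G. Vlamis, with an appendix with M. Baillif, \emph{Ends of non-metrizable manifolds: a generalized bagpipe theorem}, arXiv:2004.10913.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gabard} A. Gabard, \emph{Hairiness of $\omega$-bounded surfaces with non-zero Euler characteristic}, arXiv:1103.2062.

\bibitem{GG} A. Gabard and D. Gauld, \emph{Dynamics of non-metric manifolds}, arXiv:1102.5684.

\bibitem{Gauld} D. Gauld, \emph{Non-metrisable manifolds}, Springer, 2014.

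\bibitem{Guilbault} C. R. Guilbault, \emph{Non-collarable ends of 4-manifolds: some realization theorems}, Michigan Math. J. \textbf{41} (1994), 87--95.

\bibitem{Haken} W. Haken, \emph{Some results on surfaces in 3-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{Hempel} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HR} R. Hern\'andez-Guti\'errez and C. Rios-Mendoza, \emph{A simple approach to ends of manifolds and the Freudenthal compactification}, arXiv:2611.26989.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem{KT} R. C. Kirby and L. R. Taylor, \emph{A survey of 4-manifolds through the eyes of surgery}, arXiv:math/9803101.

\bibitem{KwS} S. Kwasik and R. Schultz, \emph{Desuspension of group actions and the ribbon theorem}, Topology \textbf{27} (1988), 443--457.

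\bibitem{Milnor} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem{Moise} E. E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Nyikos} P. Nyikos, \emph{The theory of nonmetrizable manifolds}, Handbook of set-theoretic topology, North-Holland, 1984, 633--684.

\bibitem{Schafer} J. A. Schafer, \emph{Topological Pontrjagin classes}, Comment. Math. Helv. \textbf{45} (1970), 315--332.

\bibitem{Siebenmann} L. C. Siebenmann, \emph{The obstruction to finding a boundary for an open manifold of dimension greater than five}, Ph.D. thesis, Princeton University, 1965.

\bibitem{SGH} L. C. Siebenmann, L. Guillou and H. H\"ahl, \emph{Les voisinages ouverts r\'eguliers}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 253--293.

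\bibitem{Stallings} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
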